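\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{{\rm II}}
\newcommand{\cP}{{\mathcal P}}

\title[Online routing on Delaunay triangulations in space]
{Non-existence of competitive deterministic routing on three-dimensional Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a planar Delaunay triangulation, a traveller who sees only the neighbours of the vertices he visits can reach any target along a path of length proportional to its distance. We prove that this is impossible in dimension three. For every deterministic online algorithm, with unlimited memory, there are Delaunay triangulations in $\R^3$ on which its route is arbitrarily longer than the shortest path.
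\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the length of the routes that can be found in a Delaunay triangulation from local information. Let $P\subset\R^d$ be a finite set in general position. Two of its points are \emph{neighbours} in the Delaunay graph if they lie on the boundary of a ball with no point of $P$ in its interior. The use of this graph for routing goes back to an elementary observation (see \cite{BM}). The Voronoi cell of $p\in P$ is determined by the neighbours of $p$ alone:
\begin{equation}\label{cell}
V_P(p)=\{c\in\R^d \mid |cp|\le |cq| \text{ for every neighbour $q$ of $p$}\}.
\end{equation}
A target $b\in P\setminus\{p\}$ lies outside this cell, so some neighbour $q$ satisfies $|qb|<|pb|$. Moving to $q$ and repeating, one reaches $b$. This holds in every dimension, and it is the basis of the routing protocols of S.~Lam and C.~Qian \cite{LQ}. It does not, however, bound the length of the route.

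\begin{definition}[Online routing]\label{def:alg}
A \emph{deterministic online algorithm} is a rule which, given the source $a$, the target $b$, the vertices $p_0=a,p_1,\dots,p_i$ visited so far and the set of neighbours of each of them, selects a neighbour $p_{i+1}$ of $p_i$. All points are given by their exact coordinates, and neither memory nor computation is restricted. The algorithm is \emph{competitive} on a class of graphs if it always reaches $b$ after travelling at most a constant times the Euclidean length of the shortest path from $a$ to $b$ in the graph.
\end{definition}

In the plane, D.~Dobkin, S.~Friedman and K.~Supowit \cite{DFS} proved that the Delaunay graph contains a path of length $O(|ab|)$ between any two vertices $a$ and $b$. P.~Bose and P.~Morin \cite{BM} showed that such a path can be found by a deterministic online algorithm. The bound was later lowered to $5.90\,|ab|$ in \cite{BBCPR} and to $3.56\,|ab|$ in \cite{BBCDHS}, while no deterministic algorithm does better than $1.70\,|ab|$ in the worst case \cite{BBCPR}. These algorithms advance along the segment $[a,b]$ and choose, at each stage, between its two sides. They have no evident counterpart in space.

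The known impossibility results are of a different nature. It is shown in \cite{Bose8} that there is no competitive algorithm on arbitrary planar triangulations, nor on Delaunay triangulations if one counts edges instead of measuring length. In $\R^3$, S.~Durocher, D.~Kirkpatrick and L.~Narayanan \cite{DKN} proved that local algorithms which remember only the previous vertex cannot guarantee delivery on unit ball graphs. On three-dimensional Delaunay graphs delivery is easy, but to our knowledge it has remained open whether it can be achieved competitively. We answer this question.

\begin{theorem}[No competitive routing in space]\label{thm:intro}
No deterministic online algorithm is competitive on the Delaunay graphs of finite subsets of $\R^3$.
\end{theorem}

This follows from a more precise statement. General position in $\R^3$ means that no four points are coplanar and no five are cospherical.

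\begin{theorem}[Main result]\label{thm:main}
Fix a deterministic online algorithm, two distinct points $a,b\in\R^3$ and a number $K_0\ge1$. There is a finite set $P\subset\R^3$ in general position, containing $a$ and $b$, such that
\begin{enumerate}
\item[(i)] the Delaunay graph of $P$ contains a path from $a$ to $b$ of length at most $2\,|ab|$;
\item[(ii)] the algorithm, started at $a$, does not reach $b$ before travelling a distance $K_0\,|ab|$.
\end{enumerate}
All but four points of $P$ can be taken arbitrarily close to a plane.
\end{theorem}

The set $P$ is built while the algorithm runs, by placing obstacles just ahead of the traveller, as in the lower bounds of C.~Papadimitriou and M.~Yannakakis \cite{PY}. The difficulty is that a Delaunay graph has no real obstacles, since every hole is spanned by edges. We use a narrow slit in a densely sampled surface. The slit drifts at a small slope $\theta$ towards the side on which the traveller is. He must either keep jumping over it, at a large cost, or give way, which lengthens his route by a factor $\sqrt{1+\theta^2}$. As in the von Koch curve, this factor is then compounded over many scales. To iterate, we round the lips of the slit so that their curvature is small compared with the inverse radius of \emph{every} empty ball touching them. At the next scale they can then be treated as planes. The link between the Delaunay graph of a dense sample and the empty balls of the sampled surface is familiar from surface reconstruction \cite{AB}; we only need a qualitative form of it.

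The construction depends on the algorithm, and it uses the fact that only immediate neighbours are seen. We make no claim about randomized algorithms or about algorithms which look several edges ahead.

Section~\ref{sec:win} sets up the induction. The slit is constructed in Section~\ref{sec:slit}, where we bound how far ahead the traveller can see. Section~\ref{sec:reg} shows that the construction can be restarted on its lips. The inductive step is carried out in Section~\ref{sec:pursuit}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\bigskip

\textit{Notations}. We write $|pq|=\|p-q\|$ for the Euclidean distance and $d_H$ for the Hausdorff distance. The coordinates of a point $p$ are $x(p),y(p),z(p)$. A closed ball, possibly of radius zero, is \emph{empty} for a set $X$ if its interior misses $X$. It \emph{touches} the points of $X$ on its boundary.

The algorithm and the points $a,b$ are fixed throughout. If the algorithm stops, at $b$ or elsewhere, we prolong it by an arbitrary deterministic rule, so that its route $p_0,p_1,\dots$ is infinite. The length of the route up to $p_i$ is denoted by $T_i$. We also fix a countable dense set $Z\subset\R^3$ in general position containing $a$ and $b$; it is obtained by choosing points one at a time outside finitely many planes and spheres. A \emph{configuration} is a finite subset of $Z$ containing $a$ and $b$. Finally, $K\ge2$ is an integer and
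$$\theta=\frac1{1000K},\qquad \gamma=\sqrt{1+\theta^2}.$$

\section{Windows and enforceable rates}\label{sec:win}

Two simple facts will be used repeatedly.

\begin{lemma}[Locality]\label{lem:loc}
Let two configurations $P,P'$ agree outside a set $Q$. If $p\in P\setminus Q$ has no neighbour in $Q$ in either of them, then it has the same neighbours in both.
\end{lemma}

\begin{proof}
By \eqref{cell}, $V_P(p)=V_{P\setminus Q}(p)=V_{P'}(p)$. The neighbours of $p$ are its reflections in the planes of the facets of this cell.
\end{proof}

\begin{lemma}[Limits of empty balls]\label{lem:lim}
Let $X_n\to X$ be compact sets converging in Hausdorff distance. Suppose that an empty ball for $X_n$, of radius at most $R$, touches $p_n$ and $q_n$. Along a subsequence, these balls converge to an empty ball for $X$ which touches $\lim p_n$ and $\lim q_n$.
\end{lemma}

\begin{proof}
Extract a subsequence along which the centres, the radii and the points converge. A point of $X$ interior to the limit ball would give points of $X_n$ interior to the $n$-th ball for large $n$.
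\end{proof}

We now describe the situation in which a nearly flat piece of the configuration, lying just ahead of the traveller, may still be modified.

\begin{definition}[Window]\label{def:win}
Let $0<\eta\le 1/4$. An \emph{$\eta$-window} consists of an orthonormal coordinate system, a \emph{size} $L>0$, a \emph{radius} $R\ge10KL$, and a smooth function $h$ on $[-2KL,2KL]^2$ with
$$h(0)=0,\qquad \nabla h(0)=0,\qquad \|\nabla^2h\|\le \eta/R .$$
In particular $\|\nabla h\|\le\eta/3$. Its \emph{cube} and its \emph{box} are
$$B=[-2KL,2KL]^3,\qquad Q=B\cap\{\eta L<x<(1-\eta)L\},$$
and its \emph{sheet} $S$ is the part of the graph $z=h(x,y)$ lying in $\overline Q$.
\end{definition}

\begin{definition}[Ready class]\label{def:ready}
Consider a window with $a,b\notin Q$, a configuration $P$ and a \emph{tolerance} $\eps_0>0$. Let $\cP$ be the nonempty class of all configurations $P'$ with
$$P'\setminus Q=P\setminus Q,\qquad d_H(P'\cap Q,S)\le\eps_0.$$
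We say that $\cP$ is \emph{ready at time $m$} if the routes on all its members start with the same vertices $p_0,\dots,p_m$, if $\|p_m\|\le\eta L$, and if in every member
\begin{enumerate}
\item[(W1)] each empty ball touching a vertex in $B$ has radius at most $R$;
\item[(W2)] each edge with both ends in $B$ has length at most $\eta L$;
\item[(W3)] none of $p_0,\dots,p_{m-1}$ lies in $Q$ or has a neighbour in $Q$.
\end{enumerate}
\end{definition}

\begin{definition}[Enforceable rate]\label{def:rate}
A number $C>0$ is \emph{enforceable} if there is $\eta\in(0,1/4]$ with the following property. For every $\eta$-window, every class which is ready at some time $m$ has a member on which the route satisfies
$$x(p_i)<(1-\eta)L\qquad\text{whenever } i\ge m \text{ and } T_i-T_m<CL .$$
\end{definition}

The rate $1/2$ is enforceable with $\eta=1/4$, by the triangle inequality. The next three sections prove the following.

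\begin{proposition}[Improvement of the rate]\label{prop:step}
If $C$ is enforceable and $C^+:=(1+\theta^2/4)\,C\le K$, then $C^+$ is enforceable.
\end{proposition}

Until the end of Section~\ref{sec:pursuit}, $\eta'$ is a constant for which $C$ is enforceable, and
$$\eta=\theta^2\eta'/1000 .$$
We fix an $\eta$-window and a ready class $\cP$ of tolerance $\eps_0$. We use the coordinates of this window and take its size as the unit of length.

\section{The slit and the horizon estimate}\label{sec:slit}

In this section, we approximate the sheet by a thin solid with a slit, and we show that empty balls only join points with nearby values of $x$.

For $0<s\le\eta$, the half-width of the slit at height $\zeta$ will be
$$F(\zeta)=s\,\bigl(1+\eta\zeta^2/s^2\bigr)^{(1+\eta)/2}.$$
Writing $u=\zeta/s$, one finds
$$F'^2=(1+\eta)^2\eta^2u^2(1+\eta u^2)^{\eta-1},\qquad
FF''=(1+\eta)\eta\,(1+\eta^2u^2)(1+\eta u^2)^{\eta-1}.$$
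Thus $F$ is convex, $F\ge s$, and
\begin{equation}\label{profile}
FF''\le2\eta\,(1+F'^2),\qquad F(\zeta)\ge s^{-\eta}\bigl(\sqrt\eta\,|\zeta|\bigr)^{1+\eta}.
\end{equation}

\begin{definition}[Track]
Let $N$ be an integer with $1/N\le\theta s/2$. A \emph{track} is a continuous function $U:\R\to\R$ which vanishes on $(-\infty,0]$, is constant on $[2,\infty)$, and has constant slope $\theta$ or $-\theta$ on each interval $I_k=[k/N,(k+1)/N]$, $0\le k<2N$.
\end{definition}

Given a track and a point $p=(x,y,z)$, let $\sigma(p)$ be the sign of $y-U(x)$, taken to be $+1$ if this number is zero. We call it the \emph{side} of $p$. Set
$$\xi(p)=|y-U(x)|,\qquad \rho(p)=20\,\theta\,\xi(p),\qquad G(p)=\gamma x+\frac\theta\gamma\,\xi(p).$$
The functions $\xi$ and $G$ are $2$-Lipschitz, and
\begin{equation}\label{opposite}
\xi(p)+\xi(q)\le2\,|pq|\qquad\text{if }\sigma(p)\ne\sigma(q).
\end{equation}
The function $G$ will measure progress. It satisfies $G\ge\gamma x$, and yet, where $\xi>0$ and $U'=\sigma\theta$, its gradient is the \emph{unit} vector
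\begin{equation}\label{e}
e=(1,\sigma\theta,0)/\gamma .
\end{equation}

Let $\Phi(x,y,\zeta)=(x,y,\zeta+h(x,y))$. This map preserves $\sigma,\xi,\rho$ and $G$. With $\Pi=[\eta,1-\eta]\times[-2K,2K]\times\R$ and $0<\delta\le\theta s$, define the solid $M_U$ and its slicing $Y_U$ by
\begin{align*}
M_U&=\Phi\bigl(\{(x,y,\zeta)\in\Pi\mid \xi\ge F(\zeta)\}\bigr),\\
Y_U&=\Phi\bigl(\{(x,y,\zeta)\in\Pi\mid \xi-F(\zeta)\in\{0,\delta,2\delta,\dots\}\}\bigr).
\end{align*}
Clearly $d_H(Y_U,M_U)\le\delta$. By the second inequality in \eqref{profile}, $M_U\to S$ as $s\to0$, uniformly in $N$ and $U$. We fix $s$ so small that, for all tracks, $|\zeta|\le1$ on $\Phi^{-1}(M_U)$ and
\begin{equation}\label{thin}
M_U\subset\overline Q,\qquad d_H(M_U,S)\le\eps_0/2 .
\end{equation}
We then fix $N$, so that there are finitely many tracks.

\begin{definition}[Chords and inner points]
A \emph{chord} of a compact set $X$ is a pair $(p,q)$ of its points, with $|pq|\le\eta$, touched by an empty ball of radius at most $R$. A point is \emph{inner} if $3\eta\le x\le1-3\eta$ and $|y|\le K+1$.
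\end{definition}

Let $X$ be $M_U$ or $Y_U$. Consider an empty ball for $X$, with centre $c$ and radius at most $R$, which touches $X$. On the convex set $[-2K,2K]^2\times[-1,1]$ define
$$\varphi(w)=\tfrac12\|\Phi(w)-c\|^2 .$$
On this set $\|\Phi(w)-c\|\le2R$, because $R\ge10K$. Hence $\|\nabla^2\varphi-I\|\le3\eta\le\theta$, and
\begin{equation}\label{grad}
\|\nabla\varphi(w)-\nabla\varphi(w')-(w-w')\|\le\theta\,|ww'| .
\end{equation}
If the ball touches $p=\Phi(w)$, where $w=(x,y,\zeta)$, then $w$ minimizes $\varphi$ on $\Phi^{-1}(X)$. We put
$$\alpha_p=\sigma(p)\,\partial_y\varphi(w),\qquad \beta_p=\partial_\zeta\varphi(w).$$

\begin{lemma}[Contact conditions]\label{lem:contact}
Suppose that the touched point $p$ is within $\eta$ of an inner point. Then
\begin{equation}\label{contact}
|\partial_x\varphi(w)|\le\theta|\alpha_p|,\qquad \beta_p=-F'(\zeta)\,\alpha_p,\qquad |\alpha_p|\le(1+\theta)F(\zeta),
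\end{equation}
and $\alpha_p\ge0$ if $X=M_U$. The radius of the ball is at most
$$r(p):=\min\Bigl\{R,\;2F(\zeta)\sqrt{1+F'(\zeta)^2}\Bigr\}.$$
\end{lemma}

\begin{proof}
One stays in $\Phi^{-1}(X)$ by varying $x$ with $y-U(x)$ and $\zeta$ fixed. The one-sided derivatives of $\varphi$ along this curve give $\partial_x\varphi+U'_+\partial_y\varphi\ge0\ge\partial_x\varphi+U'_-\partial_y\varphi$, whence the first relation. The second follows by varying $\zeta$ with $x$ and $\xi-F(\zeta)$ fixed.

If $d>0$ and $w\mp(0,\sigma d,0)\in\Phi^{-1}(X)$, then Taylor's formula gives $\pm\alpha_p\le(1+\theta)d/2$. For $Y_U$, we can move away from the slit by $d=\delta$, and towards it by $d=\delta$ or $d=2F(\zeta)$. For $M_U$, we can move away by any small $d$, so that $\alpha_p\ge0$, and towards it by a small $d$ or by $d=2F(\zeta)$. This proves \eqref{contact}. Finally, $\nabla\varphi(w)=D\Phi(w)^{T}(p-c)$ yields $|pc|\le(1+\eta)\|\nabla\varphi(w)\|$, and the bound on the radius follows.
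\end{proof}

\begin{lemma}[Horizon estimate]\label{lem:horizon}
If $(p,q)$ is a chord of $M_U$ and $p$ is inner, then $|x(p)-x(q)|\le\rho(p)/2$.
\end{lemma}

\begin{proof}
Assume $p\ne q$. Write $p=\Phi(w)$, $q=\Phi(w')$, $D=|ww'|$, and use subscripts for the quantities attached to the two points. Both lie on the boundary of the solid, so $\xi_p=F(\zeta_p)$ and $\xi_q=F(\zeta_q)$. Set
$$v=(\xi_p-\xi_q,\ \zeta_p-\zeta_q),\qquad g=(\alpha_p-\alpha_q,\ \beta_p-\beta_q).$$
Since $F$ is convex and $\alpha_p,\alpha_q\ge0$, the second relation in \eqref{contact} gives $\langle g,v\rangle\le0$.

We claim that $\|g-v\|\le7\theta D$. The second components differ by at most $\theta D$, by \eqref{grad}. If $p,q$ are on the same side, then \eqref{grad} and $|U'|\le\theta$ show that the first components differ by at most $2\theta D$. If they are on opposite sides, the same facts give
$$|(\alpha_p-\xi_p)+(\alpha_q-\xi_q)|\le2\theta D .$$
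Each of the two terms is at most $2\theta D$, by \eqref{contact} and \eqref{opposite}. Both therefore lie in $[-4\theta D,2\theta D]$, and their difference is at most $6\theta D$ in absolute value. The claim follows.

Together with $\langle g,v\rangle\le0$, it implies $\|v\|\le7\theta D$. Using \eqref{grad} and \eqref{contact} again, we get
\begin{align*}
|x_p-x_q|&\le\theta D+2\theta(\xi_p+\xi_q)\le4\theta\xi_p+2\theta D,\\
|y_p-y_q|&\le\xi_p+\xi_q+\theta D\le2\xi_p+8\theta D,\\
|\zeta_p-\zeta_q|&\le7\theta D .
\end{align*}
Summing gives $D\le3\xi_p$. The first line then gives $|x_p-x_q|\le10\theta\xi_p$.
\end{proof}

Since $\rho\ge20\theta s$ on $M_U$, Lemma~\ref{lem:lim} allows us to fix $\delta\le\min\{\theta s,\eps_0/4\}$ so small that, for every track and every compact $X$ with $d_H(X,M_U)\le2\delta$,
\begin{equation}\label{horizon}
|x(p)-x(q)|\le\rho(p)\qquad\text{for each chord $(p,q)$ of $X$ with $p$ inner.}
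\end{equation}

\section{Estimates at regular points}\label{sec:reg}

We now study $Y_U$ at the places where the slit is straight and drifts towards the point under consideration.

\begin{definition}[Regular point]
An inner point $p\in Y_U$ is \emph{regular} if $U'=\sigma(p)\theta$ on the interval $\bigl(x(p)-2\rho(p),\,x(p)+2\rho(p)\bigr)$.
\end{definition}

For each track the regular points form a compact set. Near each of them, $Y_U$ is a smooth surface, and $G$ is affine with gradient \eqref{e}. We denote the second fundamental form of this surface by $\II$.

\begin{lemma}[Flatness at the scale of empty balls]\label{lem:flat}
At every regular point, $r(p)\,\|\II(p)\|\le10\eta$.
\end{lemma}

\begin{proof}
Near $p$, the surface is a level set of $\psi=\psi_0\circ\Phi^{-1}$, where $\psi_0=\xi-F(\zeta)$ and $\nabla\psi_0=(-\theta,\sigma,-F')$. Let $v=D\Phi\,u$ be a unit tangent vector. Then $\|u\|\le1+\eta$, and $\langle\nabla\psi_0,u\rangle=0$ implies $(1+F'^2)u_\zeta^2\le\gamma^2\|u\|^2$. Moreover,
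$$\nabla^2\psi(v,v)=-F''u_\zeta^2-\langle\nabla\psi,D^2\Phi(u,u)\rangle,\qquad
\|\nabla\psi\|\ge\frac{\sqrt{1+F'^2}}{1+\eta}.$$
Consequently
$$\|\II(p)\|\le\frac{2F''}{(1+F'^2)^{3/2}}+\frac{2\eta}R .$$
Multiply by $r(p)$ and apply the first inequality in \eqref{profile}.
\end{proof}

\begin{lemma}[Chords make little progress]\label{lem:chords}
There is $\lambda\in(0,s/4]$ such that, for every track and every chord $(p,q)$ of $Y_U$ with $p$ regular and $q\ne p$,
$$|pq|\ge2\lambda\qquad\text{and}\qquad |G(p)-G(q)|\le\frac{|pq|}{4K}.$$
\end{lemma}

\begin{proof}
Suppose that such chords $(p_n,q_n)$ have lengths tending to zero. We may assume that the track is fixed and that $p_n$ tends to a regular point $p$. The $n$-th ball is tangent to the surface at $p_n$, and its radius $r_n$ is at most $r(p_n)$ by Lemma~\ref{lem:contact}. If $\nu_n$ is the unit normal pointing to its centre, then
$$|p_nq_n|^2=2r_n\langle q_n-p_n,\nu_n\rangle\le\bigl(r(p)\|\II(p)\|+o(1)\bigr)|p_nq_n|^2 .$$
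This contradicts Lemma~\ref{lem:flat}, and proves the first inequality.

For the second, recall that $|x(p)-x(q)|\le\rho(p)$ by \eqref{horizon}. If $p,q$ are on opposite sides, \eqref{opposite} gives
$$|G(p)-G(q)|\le41\theta\,(\xi(p)+\xi(q))\le82\theta\,|pq| .$$
If they are on the same side, they lie in a region where $G$ is affine with gradient $e$. Write $p=\Phi(w)$ and $q=\Phi(w')$. Short segments of direction $e$ centred at $w$ and $w'$ lie in $\Phi^{-1}(Y_U)$, so $\nabla\varphi(w)$ and $\nabla\varphi(w')$ are orthogonal to $e$. By \eqref{grad},
$$|G(p)-G(q)|=|\langle w-w',e\rangle|\le\theta|ww'|\le2\theta|pq| .$$
In both cases we conclude from $\theta=1/(1000K)$.
\end{proof}

Call a pair of points $(p,q)$ \emph{transverse} if $|pq|\ge\lambda$ and $|G(p)-G(q)|\le|pq|/(2K)$.

\begin{lemma}[Small windows]\label{lem:small}
There are positive numbers
$$\ell\le\frac{\theta\lambda}{100K^2},\qquad \kappa=\frac{\eta'\ell}{100},\qquad \eps\le\frac{\min\{\kappa,\delta\}}4$$
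such that the following hold for every track, every regular point $o$ and every compact $X$ with $d_H(X,Y_U)\le4\eps$.
\begin{enumerate}
\item[(a)] There is an $\eta'$-window of origin $o$, size $\ell$ and radius $2r(o)$, whose first axis has the direction $D\Phi\,e$ and whose graph is the part of $Y_U$ in its cube $B_o$. Each point of its box $Q_o$ within $\eps$ of $Y_U$ is within $2\eps$ of its sheet $S_o$.
\item[(b)] An empty ball for $X$ of radius at most $R$ which touches a point of $X\cap B_o$ has radius at most $2r(o)$.
\item[(c)] A chord of $X$ with an end within $4\eps$ of a regular point either has length at most $\kappa$ or is transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $D\Phi\,e$ is tangent to $Y_U$ at $o$. The function $r$ is continuous and positive, and $2r(o)\|\II(o)\|\le20\eta<\eta'$. By compactness, for all small $\ell$ and all regular $o$, we have $2r(o)\ge10K\ell$, and the part of $Y_U$ within $8K\ell$ of $o$ is a graph over the tangent plane whose Hessian has norm at most $\eta'/(2r(o))$. This graph has slope less than $1$, which gives (a) for $\eps\le\ell$.

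If (b) failed for arbitrarily small $\ell$ and some $\eps\le\ell$, Lemma~\ref{lem:lim} would give an empty ball for $Y_U$ touching a regular point $o$, with radius in $[2r(o),R]$. This contradicts Lemma~\ref{lem:contact}. We can thus fix $\ell$, and with it $\kappa$.

If (c) failed for arbitrarily small $\eps$, the offending chords would accumulate at a chord of $Y_U$ of length at least $\kappa$ with a regular end. By Lemma~\ref{lem:chords}, all pairs close to it are transverse, a contradiction.
\end{proof}

\section{Pursuing the traveller}\label{sec:pursuit}

This section contains the proof of Proposition~\ref{prop:step}. We renumber the route so that $\cP$ is ready at time $0$, and we measure $T_i$ from $p_0$. Thus $\|p_0\|\le\eta$. Vertices of negative index are protected by (W3) and Lemma~\ref{lem:loc} as long as the configuration stays in $\cP$. All indices below are nonnegative. We stop the construction as soon as the length of the route reaches $C^+$. Before that, all visited vertices satisfy $\|p_i\|\le K+\eta$ and lie in $B$.

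\subsection{The configurations}

Fix a finite set $Z_0\subset Z\cap Q$ with a point within $\eps$ of each point of $\overline Q$, and let
$$Z_U=\{p\in Z_0\mid\dist(p,Y_U)\le\eps\}.$$
Every configuration that we use will consist of the prescribed points outside $Q$ and of a set $X\subset Q$ of the following form. Start from $Z_U$, for some track $U$. In each of finitely many pairwise disjoint boxes $Q_o$, replace its points by a finite subset of $Z\cap Q_o$ within Hausdorff distance $\eps$ of $S_o$. By Lemma~\ref{lem:small}(a), a removed point is within $3\eps$ of a new one. Therefore
\begin{equation}\label{close}
d_H(X,Y_U)\le4\eps,\qquad d_H(X,M_U)\le2\delta,\qquad \xi\ge s/2\ \text{ on } X .
\end{equation}
By \eqref{thin}, such a configuration belongs to $\cP$. By (W1) and (W2), an edge from an inner vertex of $X$ to a vertex in $B$ is a chord of $X$. Hence \eqref{horizon} and Lemma~\ref{lem:small} apply to these edges.

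\subsection{The strategy}

At each moment, the track is \emph{frozen} on a half-line $(-\infty,t]$, where $t$ is a multiple of $1/N$, and it is never changed there afterwards. Initially the track is arbitrary, $t\in[5\eta,6\eta]$ and $X=Z_U$. Define the \emph{lead} of the traveller by
$$\Lambda_i=G(p_i)-20\eta-T_i/C .$$
We proceed in rounds. A round starts when the traveller has arrived at a vertex $p_i$ and has not yet chosen $p_{i+1}$. The first one starts at $p_0$.

\smallskip

\noindent{\it Step 1. Steering the slit.} Give the slope $\sigma(p_i)\theta$ to each unfrozen interval $I_k$ with $k/N\le x(p_i)+3\rho(p_i)$, and freeze it. Update $Z_U$, keeping the contents of the earlier boxes.

\smallskip

\noindent{\it Step 2. Letting the traveller move.} If $\Lambda_i\le0$, let the algorithm make one move, and start a new round. If $\Lambda_i>0$, let $o$ be a point of $Y_U$ nearest to $p_i$. Use the enforceability of $C$ in the window of Lemma~\ref{lem:small}(a), with tolerance $\eps$, to replace the points in $Q_o$. Let the algorithm run until the first index $i'$ with $T_{i'}-T_i\ge C\ell$, and start a new round at $p_{i'}$.

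\begin{lemma}[The lead stays small]\label{lem:lead}
The strategy is well defined, and it never changes the neighbours of a vertex that the traveller has already left. Moreover, $\Lambda_j\le2\ell$ whenever $T_j<C^+$.
\end{lemma}

\begin{proof}
We show by induction that, when a round starts at $p_i$,
\begin{enumerate}
\item[(I1)] $\Lambda_j\le2\ell$ for all $j<i$, and $\Lambda_j\le2\kappa$ if a round started at time $j<i$;
\item[(I2)] all earlier vertices and boxes lie in $\{G\le20\eta+T_i/C+2\kappa\}$;
\item[(I3)] all earlier vertices and boxes lie in $\{x+2\rho\le t\}$.
\end{enumerate}
These statements are empty for $i=0$. Note that, since $G\ge\gamma x$ and $\ell\le\eta\le\theta^2/4000$,
\begin{equation}\label{notyet}
\Lambda_j\le2\ell,\quad T_j<C^+\quad\Longrightarrow\quad
x(p_j)\le\frac{1+\theta^2/4+22\eta}{\gamma}\le1-10\eta .
\end{equation}
We abbreviate $x(p_j),\xi(p_j),\rho(p_j)$ to $x_j,\xi_j,\rho_j$.

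\smallskip

\noindent{\it (1) Steering is not noticed.} By (I1) and \eqref{notyet}, an earlier vertex $p_j$ either has $x_j<3\eta$ or is inner. In the first case, its neighbours in $B$ have $x<4\eta$, by (W2). In the second case they have $x\le x_j+\rho_j\le t-\rho_j$, by \eqref{horizon} and (I3), and $\rho_j\ge10\theta s$. In both cases $p_j$ and these neighbours lie in $\{x\le t-\theta s\}$. This holds both before and after Step~1, with $t$ denoting the value before it. The earlier boxes lie in the same half-space, by (I3).

Step~1 only affects points of $Q$ with $x\ge t-\eps$. By Lemma~\ref{lem:loc}, it preserves the neighbours of all earlier vertices. It also preserves $p_i$, which is either $p_0$ or a neighbour of $p_{i-1}$. Since $x_i\le t$, the numbers $\sigma(p_i),\xi_i,\Lambda_i$ depend only on the part of the track that was already frozen. After Step~1 we have $t\ge x_i+3\rho_i$.

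If $\Lambda_i\le0$, then (I1)--(I3) clearly hold for the next round. From now on assume $\Lambda_i>0$. Since $T_i-T_j\ge|p_jp_i|$ and $C\le K$, (I1) gives
\begin{equation}\label{star}
G(p_i)-G(p_j)>\frac{|p_jp_i|}K-2\ell\qquad\text{for all } j<i .
\end{equation}

\smallskip

\noindent{\it (2) The traveller is near regular points.} We first show that $x_i>6\eta+3\rho_i$. Otherwise, using $\xi_i\le2\|p_i\|$ and $T_i\ge\|p_i\|-\eta$, we would have
$$G(p_i)\le12\eta+121\theta\xi_i\le12\eta+\|p_i\|/K\le13\eta+T_i/C,$$
contrary to $\Lambda_i>0$. In particular $i\ge1$. By \eqref{notyet} and (W2), $x_i\le1-9\eta$. So $p_i\in X$ and $\xi_i\ge s/2$.

Next, let $I_k$ meet the interval $(x_i-3\rho_i,x_i+3\rho_i)$. It is now frozen, and it was not frozen initially. So it was frozen in a round starting at some time $j\le i$, and $k/N\le x_j+3\rho_j$. Suppose that its slope is not $\sigma(p_i)\theta$. Then $j<i$, the points $p_j$ and $p_i$ are on opposite sides, and
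$$x_i-x_j\le3\rho_i+3\rho_j+1/N\le61\theta\,(\xi_i+\xi_j).$$
By \eqref{opposite}, we obtain $|p_jp_i|\ge s/4\ge\lambda$ and
$$G(p_i)-G(p_j)\le123\theta\,(\xi_i+\xi_j)\le\frac{|p_jp_i|}{2K}.$$
This contradicts \eqref{star}. Hence $U'=\sigma(p_i)\theta$ on $(x_i-3\rho_i,x_i+3\rho_i)$.

Any point $q$ with $|qp_i|\le\theta s$ is inner, lies on the side of $p_i$, and satisfies
\begin{equation}\label{near}
|x(q)-x_i|+2\rho(q)\le3\rho_i ,
\end{equation}
because $\rho_i\ge10\theta s$. Thus all points of $Y_U$ within $\theta s$ of $p_i$ are regular. This applies to $o$, since $|op_i|\le4\eps$. The cube $B_o$ lies within $5K\ell$ of $p_i$, and $5K\ell+4\eps\le\theta s$. So $B_o\subset Q$, and Lemma~\ref{lem:small}(c) applies to every edge from a vertex in $B_o$ to a vertex in $B$.

\smallskip

\noindent{\it (3) Edges from earlier vertices into $B_o$ are short.} Let $j<i$ and $q\in B_o$. If $(p_j,q)$ were transverse, then \eqref{star} would give
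$$\frac{|p_jq|}{2K}+10K\ell\ \ge\ G(p_i)-G(p_j)\ >\ \frac{|p_jq|-5K\ell}{K}-2\ell .$$
This implies $\lambda\le|p_jq|<2K(10K+7)\ell$, which is false. By Lemma~\ref{lem:small}(c), in any configuration of the form described above with the present track,
\begin{equation}\label{short}
\text{every edge from $p_j$, $j<i$, to a vertex in $B_o$ has length at most $\kappa$.}
\end{equation}

\smallskip

\noindent{\it (4) The small window is ready.} Let $x'$ be its first coordinate. On $B_o$ the function $G$ is affine with gradient $e$, and $\|\nabla x'-e\|\le\eta$. Hence, for $q\in B_o$,
\begin{equation}\label{compare}
|G(q)-G(p_i)-x'(q)|\le4K\eta\ell+8\eps\le\eta'\ell/2 .
\end{equation}
It follows that $G>G(p_i)+50\kappa$ on $Q_o$. On the other hand, (I2) and $\Lambda_i>0$ show that $G<G(p_i)+2\kappa$ on all earlier vertices and boxes. These are therefore at distance greater than $\kappa$ from $Q_o$.

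Let $\cP_o$ be the class of tolerance $\eps$ defined by the small window and the current configuration. Since $Q_o$ is disjoint from the earlier boxes, the members of $\cP_o$ have the required form. They satisfy \eqref{close} and belong to $\cP$. For the small window, (W1) follows from (W1) for $\cP$ and Lemma~\ref{lem:small}(b). Condition (W2) follows from Lemma~\ref{lem:small}(c), since $B_o$ has diameter less than $\lambda$ and $\kappa\le\eta'\ell$. Condition (W3) follows from \eqref{short} for nonnegative indices, and from $Q_o\subset Q$ for negative ones. It holds for the current configuration as well. By Lemma~\ref{lem:loc}, all members of $\cP_o$ give the earlier vertices their present neighbours, and so produce the present route up to $p_i$. Finally, $|op_i|\le\eta'\ell$. Thus $\cP_o$ is ready at time $i$, and Step~2 can be carried out.

In the configuration that it selects, the vertices $p_j$ with $i\le j<i'$ lie in $B_o$ and satisfy $x'(p_j)<(1-\eta')\ell$. By \eqref{compare},
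\begin{equation}\label{run}
G\le G(p_i)+\ell-50\kappa\qquad\text{on } Q_o\cup\{p_i,\dots,p_{i'-1}\}.
\end{equation}

\smallskip

\noindent{\it (5) The induction hypotheses persist.} By \eqref{short}, $G(p_i)\le G(p_{i-1})+2\kappa$. If the previous round began with a nonpositive lead, it consisted of one move, and $\Lambda_i\le\Lambda_{i-1}+2\kappa\le2\kappa$. Otherwise it began at some $p_j$ with $T_i-T_j\ge C\ell$, and \eqref{run} for that round gives $G(p_i)\le G(p_j)+\ell$. Then $\Lambda_i\le\Lambda_j\le2\kappa$. In either case $\Lambda_i\le2\kappa$.

Now \eqref{run} yields $\Lambda_j\le\Lambda_i+\ell\le2\ell$ for $i\le j<i'$, which is (I1). It also yields (I2), because
$$G(p_i)+\ell\le20\eta+T_i/C+2\kappa+\ell\le20\eta+T_{i'}/C+2\kappa .$$
Lastly, (I3) follows from \eqref{near}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The strategy freezes at most $2N$ intervals and uses at most $1+C^+/(C\ell)$ small windows. So the configuration changes finitely many times. The lengths of the moves are then bounded below, and the length of the route reaches $C^+$ after finitely many moves. The final configuration belongs to $\cP$. By Lemma~\ref{lem:lead}, each decision of the algorithm was based on neighbours which are those of this final configuration. Run on it from the beginning, the algorithm therefore follows the route constructed above. By Lemma~\ref{lem:lead} and \eqref{notyet}, $x(p_j)<1-\eta$ whenever $T_j<C^+$.
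\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to place windows along the route, while leaving room for a short path.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the integer $K\ge2K_0$. Starting from the rate $1/2$ and applying Proposition~\ref{prop:step} finitely many times, we obtain an enforceable rate $C\in[K/2,K]$. From now on $\eta$ denotes its constant, and the letters $R,\ell,\eps$ are given new values.

Normalize so that $a=(0,0,0)$ and $b=(1,0,0)$, and let $\Sigma=[-2K,2K]^2\times\{0\}$. Let $V\subset Z$ be the vertex set of a tetrahedron containing $[-3K,3K]^3$ in its interior. There is $R\ge10K$ such that every ball which meets this cube and is empty for $V$ has radius at most $R$. Indeed, a limit of such balls with radii tending to infinity would be a half-space meeting the cube, and its interior would contain a point of $V$.

Set $\ell=1/(1000K^2)$ and $\eps=\ell/n$, where $n\ge8/\eta$ is a large integer. An empty ball touches the convex set $\Sigma$ at one point at most. By Lemma~\ref{lem:lim}, we can choose $n$ so that, whenever $V\cup X$ is a configuration with $d_H(X,\Sigma)\le4\eps$,
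\begin{equation}\label{top}
\text{all edges with both ends in $X$ have length at most $\eta\ell/2$.}
\end{equation}
Initially, $X$ is obtained from the square grid of step $\eps$ in $\Sigma$ by moving each point to a point of $Z$ at distance at most $\eps/100$. The points $a$ and $b$ are left in place.

\smallskip

\noindent{\it Step 1. The route is long.} For $j=0,1,\dots,1/\ell-1$ in turn, run the algorithm until the first time $m_j$ at which $x(p_{m_j})\ge j\ell$. If the length of the route reaches $K$ by then, stop the construction; in that case (ii) holds. Otherwise no point of $V$ has been visited. Consider the window of size $\ell$ and radius $R$, with $h=0$, the standard axes, and origin $(j\ell,y(p_{m_j}),0)$. Its box lies in the slab
$$j\ell+\eta\ell<x<(j+1)\ell-\eta\ell ,$$
so it is disjoint from the earlier boxes and contains neither $a$ nor $b$. All members of the associated class of tolerance $\eps$ satisfy $d_H(X,\Sigma)\le4\eps$. By \eqref{top}, $p_{m_j}$ is within $\eta\ell/2+4\eps\le\eta\ell$ of the origin of the window, and no earlier vertex has a neighbour in its box. With Lemma~\ref{lem:loc} and the choice of $R$, this shows that the class is ready at time $m_j$.

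Pass to a member given by Definition~\ref{def:rate}. On it, the algorithm travels at least $C\ell$ after time $m_j$ before reaching $\{x\ge(j+1)\ell\}$. Later modifications do not change this part of the route. Summing over $j$, we see that the algorithm travels at least $C\ge K_0$ before reaching $b$. This proves (ii).

\smallskip

\noindent{\it Step 2. There is a short path.} Call an edge of the square grid \emph{free} if its distance to every box of Step~1 exceeds $\eps$. The perturbed ends of a free edge are Delaunay neighbours in the final configuration, since the ball having them as a diameter is empty. All edges of the columns $x=j\ell$ are free.

There are at most $1/\ell$ boxes, and each obstructs at most $5K\ell/\eps$ rows. There are at least $1/(4\eps)$ rows with $0\le y\le1/4$, so one of them is obstructed by at most $20K$ boxes. Go from $a$ to this row along the column $x=0$, follow the row, and return to $b$ along the column $x=1$. Each strip $j\ell\le x\le(j+1)\ell$ contains at most one box. If this box obstructs the row, bypass it along the two columns bounding the strip and a row that it does not obstruct, at an extra cost of at most $10K\ell$. Allowing for the perturbation of the grid, the resulting path has length at most
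$$1.02\,\bigl(1+\tfrac12+200K^2\ell\bigr)<2 .$$
This proves (i). The last assertion of the theorem holds because $\eps$ can be taken arbitrarily small.
\end{proof}

\begin{remark}[Additive constants]
The route in Theorem~\ref{thm:main} is at least $K_0/2$ times as long as the shortest path, which gives Theorem~\ref{thm:intro}. Since $|ab|$ may be prescribed, the conclusion is unchanged if an additive constant is allowed in the definition of a competitive algorithm.
\end{remark}

\end{document}
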